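\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Stable motions of gravitating sheets]{Stable motions of gravitating sheets\\ with application to the ergodic problem of one-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J40, 37J46, 70F10, 70H08, 82C05}

\keywords{One-dimensional gravity, sheet model, ergodicity, elliptic periodic orbits, twist condition, KAM theory, wedge billiards.}


\begin{abstract}
We consider $N$ parallel sheets moving on a line under their mutual gravitation. Numerical experiments have long suggested that this system becomes ergodic when $N$ is large enough. We prove that it is not ergodic for any $N\geq3$ and any choice of positive masses. More precisely, every energy surface carries infinitely many elliptic periodic orbits with non-degenerate twist. Moreover, however the sheets are divided into two groups, there is a set of positive measure of quasi-periodic motions along which the groups remain tight clusters and pass through each other forever. The proof is an induction on $N$, based on a limit return map whose rotation angles and twist can be computed explicitly. An arithmetic argument shows that the sheets can always be ordered so as to avoid resonances.
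\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

In one space dimension, Newtonian gravity describes parallel sheets of matter which attract each other with a force independent of their distance, and which cross freely when they meet. This is one of the oldest models of computational stellar dynamics. Its energy surfaces are compact and its potential is continuous, so it has become a standard test for the statistical mechanics of long-range forces.

The use of the microcanonical ensemble for this model raises the question of whether the flow is ergodic. The question has been studied numerically since the 1970s, and the prevailing expectation has been that stable motions disappear once the number of sheets exceeds a critical value.

In this paper we show that no such critical value exists. Stable motions of positive measure occur for every number of sheets and for all masses.

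As a further consequence of the construction, we find that ergodicity fails at the macroscopic level too: with positive probability, two clusters of arbitrary masses cross each other infinitely many times and never merge.

\subsection{State of the art}

In suitable units, the Hamiltonian of $N$ sheets with masses $m_1,\dots,m_N>0$ is
\begin{equation}\label{eq-H}
H(q,p)=\sum_{i=1}^N\frac{p_i^2}{2m_i}+\sum_{i<j}m_im_j\,|q_i-q_j|,
\end{equation}
and the equations of motion are
\begin{equation}\label{eq-motion}
\ddot q_i=-\sum_{j\neq i}m_j\operatorname{sgn}(q_i-q_j).
\end{equation}
We always fix the centre of mass at the origin. For $E>0$, the surface $\{H=E\}$ then carries the microcanonical probability measure $\mathbb{P}_E$, proportional to $\delta(H-E)\,\dd q\,\dd p$. The case $N=2$ is integrable, so we assume $N\geq3$.

Simulations of \eqref{eq-motion} go back to the 1960s \cite{HoFe}, and the equilibrium distributions for equal masses were computed exactly by Rybicki \cite{Ry}. For three equal masses the system is equivalent to a particle falling in a wedge, where regular and chaotic regions are seen to coexist \cite{LeMi}. The experiments of Froeschl\'e and Scheidecker \cite{FrSc}, of Benettin, Froeschl\'e and Scheidecker \cite{BeFrSc} and of Wright and Miller \cite{WrMi} indicated ergodic behaviour from about six sheets on. Reidl and Miller \cite{ReMi1,ReMi2} then found numerically stable periodic orbits for $N\leq10$. The orbits they examined were unstable for $11\leq N\leq20$, and they proposed $N=11$ as the critical population for ergodicity. Later simulations with many more sheets show a very slow relaxation to equilibrium \cite{JoWo,SoRo}. On the other hand, Tsuchiya, Konishi and Gouda \cite{TsKoGo} speculated that invariant tori are important for large $N$. We know of no proof of either ergodicity or non-ergodicity for general $N$.

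Rigorous results are available for related systems. For particles on a line with linear potentials and elastic collisions, Wojtkowski \cite{Wo1,Wo2} gave sufficient conditions for hyperbolicity, while Cheng and Wojtkowski \cite{ChWo} studied the linear stability of a periodic orbit of falling balls. For arbitrarily many particles with smooth repulsive interactions, Rom-Kedar and Turaev \cite{RoTu} constructed KAM-stable motions at high energy.

There are two obstacles to a direct use of KAM theory for \eqref{eq-H}. The potential is homogeneous, so all energy surfaces carry the same dynamics and there is no nearly integrable regime of small or large energy. Moreover, the force is discontinuous, and crossings occur along every solution.

\subsection{Our contribution and plan of the paper}

We obtain a small parameter by letting two tight clusters, of masses $M_1$ and $M_2$, oscillate through each other with large amplitude. While the clusters are apart, they exert no tidal force on each other. At each passage they receive a weak kick, which slightly changes their internal periods. The time between passages is long, so the effect on the internal phases is of order one, and the limit problem is not a small perturbation of the uncoupled one. It can nevertheless be computed. Suppose that the first cluster is near a periodic orbit and is hit near an instant at which all its sheets are at rest. Then its phases $s_n$ at successive passages satisfy, in the limit,
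\begin{equation}\label{eq-recurrence}
s_{n+1}+s_{n-1}=\frac{2M_1}{M_1+M_2}\,s_n+g\,s_n^3,\qquad g>0.
\end{equation}
Whatever the masses and the internal orbit, the origin is an elliptic fixed point of \eqref{eq-recurrence} with non-zero twist. This is what allows an induction on $N$.

Limit maps for the jumps of an adiabatic invariant have been used before, notably by Neishtadt, Sidorenko and Treschev \cite{NeSiTr} to find stability islands in separatrix crossings, and by De Simoi and Dolgopyat \cite{DeDo} for piecewise smooth Fermi--Ulam models. Adding one distant body at a time is a classical device of celestial mechanics, see \cite{Me}. Here the two ideas are combined in a way that preserves the non-degeneracy of the full twist matrix in any dimension.

In Section~\ref{sec-2} we derive from the classical KAM theorem a persistence result for symplectic maps, in a form which requires no non-resonance condition on the limit map.

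In Section~\ref{sec-3} we compute the limit return map for two clusters and prove the gluing result, Theorem~\ref{thm-gluing}.

In Section~\ref{sec-4} we show that, for any masses, the sheets can be added one at a time without meeting a resonance. This gives our main result, Theorem~\ref{thm-main}, and the failure of ergodicity, Corollary~\ref{cor-main}.

\section{Invariant tori for symplectic maps close to an elliptic limit}\label{sec-2}

This section is independent of the sheet model. In Section~\ref{sec-2.1} we describe the high iterates of a map near an elliptic fixed point, and in Section~\ref{sec-2.2} we deduce the persistence result.

\subsection{Iterates near an elliptic fixed point}\label{sec-2.1}

On $\R^{2d}$ we use the variables $\zeta_j=\xi_j+i\eta_j$, the symplectic form $\Omega=\sum_j\dd\eta_j\wedge\dd\xi_j$ and the actions $J_j=(\xi_j^2+\eta_j^2)/2$. Complex neighbourhoods are obtained by complexifying $\xi$ and $\eta$. For $\alpha\in\R^d$, understood modulo $2\pi$, and a real symmetric matrix $B$, let $\Lambda_{\alpha,B}$ be the symplectic map
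\begin{equation*}
\zeta_j\mapsto e^{i(\alpha_j+(BJ)_j)}\,\zeta_j,\qquad j=1,\dots,d.
\end{equation*}
We say that a fixed point of a real-analytic symplectic map $R$ is \emph{of type $(\alpha,B)$} if, in some real-analytic symplectic coordinates centred at that point,
\begin{equation}\label{eq-type}
R(\zeta)=\Lambda_{\alpha,B}(\zeta)+O(|\zeta|^4).
\end{equation}
The vector $\alpha$ is \emph{non-resonant} if $l\cdot\alpha\notin2\pi\Z$ for all $l\in\Z^d$ with $0<|l|\leq4$, where $|l|=\sum_j|l_j|$. It is \emph{strongly non-resonant} if $l\cdot\alpha\notin2\pi\Q$ for the same $l$. For $d=0$ these conditions, and the condition $\det B\neq0$, are regarded as satisfied.

\begin{lemma}\label{lem-iterates}
Assume \eqref{eq-type}, and let $w$ range in a bounded complex set. Then, for large integers $k$, the points $R^j(w/\sqrt k)$ with $0\leq j\leq k$ are defined and are $O(k^{-1/2})$. Moreover,
\begin{equation*}
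\sqrt k\,R^k(w/\sqrt k)=\Lambda_{k\alpha,B}(w)+O(k^{-1/2}).
\end{equation*}
All the estimates are uniform.
\end{lemma}

\begin{proof}
On bounded complex sets, $\sqrt k\,R(w/\sqrt k)=\Lambda_{\alpha,B/k}(w)+O(k^{-3/2})$. The iterates $\Lambda_{\alpha,B/k}^j=\Lambda_{j\alpha,jB/k}$ with $j\leq k$ are uniformly bounded on such sets. In the norm $\max_{j,\pm}|\xi_j\pm i\eta_j|$ the map $\Lambda_{\alpha,0}$ is an isometry, so $\Lambda_{\alpha,B/k}$ has Lipschitz constant at most $1+C/k$ on any given ball. Hence the distance $e_j$ between $\sqrt k\,R^j(w/\sqrt k)$ and $\Lambda_{\alpha,B/k}^j(w)$ satisfies
\begin{equation*}
e_{j+1}\leq(1+C/k)\,e_j+Ck^{-3/2}
\end{equation*}
as long as $e_j\leq1$. Since $e_0=0$, we get $e_j=O(k^{-1/2})$ for all $j\leq k$.
\end{proof}

\subsection{The persistence result}\label{sec-2.2}

A \emph{KAM torus} of a map will be an analytic $d$-dimensional torus which is invariant under some iterate of the map, this iterate being analytically conjugate on it to a Diophantine translation. We use the KAM theorem in the following classical form, see \cite[Section~6.3]{AKN} and \cite{Sh}; it also follows from \cite{Po} and \cite{KuPo}.

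\smallskip
\emph{Let $\det B\neq0$ and fix a complex neighbourhood of $\mathbb{A}=\{1\leq J_j\leq2,\ j=1,\dots,d\}$. There is $\varepsilon_0>0$ such that every real-analytic exact symplectic map which is $\varepsilon_0$-close to $\Lambda_{0,B}$ on this neighbourhood has a compact invariant set of positive measure in $\mathbb{A}$ made of KAM tori.}
\smallskip

\begin{theorem}\label{thm-persistence}
Let $d\geq1$ and let the origin be a fixed point of $R$ of type $(\alpha,B)$, with $\det B\neq0$. Let $R_k$ be real-analytic symplectic maps converging to $R$ uniformly on a complex neighbourhood of the origin.
\begin{itemize}
\item[$(i)$] For every neighbourhood $\mathcal U$ of the origin and all large $k$, the map $R_k$ has a compact invariant set of positive measure in $\mathcal U$ made of KAM tori.
\item[$(ii)$] If $\alpha$ is non-resonant, then for large $k$ the map $R_k$ has exactly one fixed point in a suitable neighbourhood of the origin, independent of $k$. This point tends to the origin and is of type $(\alpha_k,B_k)$, with $(\alpha_k,B_k)\to(\alpha,B)$.
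\end{itemize}
\end{theorem}

\begin{proof}
We work in the coordinates of \eqref{eq-type}.

$(i)$ There are arbitrarily large integers $h$ with $h\alpha$ arbitrarily close to $0$ modulo $2\pi$. By Lemma~\ref{lem-iterates}, we can fix one for which $w\mapsto\sqrt h\,R^h(w/\sqrt h)$ is $\varepsilon_0/2$-close to $\Lambda_{0,B}$ on a large complex ball, and for which the first $h$ iterates of $\mathbb A/\sqrt h$ lie in the interior of $\mathcal U$. For large $k$ the same holds for $R_k$, with $\varepsilon_0$ in place of $\varepsilon_0/2$. The map $\sqrt h\,R_k^h(\cdot/\sqrt h)$ is symplectic on a ball, hence exact, and the KAM theorem provides an invariant set $\mathcal K$. The required set is $\bigcup_{0\leq j<h}R_k^j(\mathcal K/\sqrt h)$.

$(ii)$ The eigenvalues $e^{\pm i\alpha_j}$ are simple and non-real. The implicit function theorem gives the fixed point, and by Cauchy's estimates the Taylor coefficients of $R_k$ at this point converge to those of $R$. Simple eigenvalues of a symplectic matrix which lie on the unit circle remain there under perturbation, and the linear symplectic normalization can be chosen continuously. The Birkhoff normalization of the terms of degree two and three \cite[Appendix~7]{Ar} only involves division by the numbers $e^{il\cdot\alpha_k}-1$ with $0<|l|\leq4$, which stay away from zero. Therefore it depends continuously on the Taylor coefficients.
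\end{proof}

\begin{remark}\label{rem-suspension}
Let $R_k$ be a Poincar\'e map of a flow, with analytic return time. Solving the cohomological equation for the return time on a KAM torus, one sees that the solutions starting on it are quasi-periodic with $d+1$ rationally independent frequencies. If the flow is Hamiltonian, a set of positive measure in the section sweeps out a set of positive measure in the energy surface.
\hfill$\lhd$
\end{remark}

\section{The gluing result: stable motions of two clusters via a limit map}\label{sec-3}

For a set $A$ of sheets, let
\begin{equation*}
\mathcal P_A=\Bigl\{(u,p)\in\R^A\times\R^A\colon\sum_{i\in A}m_iu_i=0,\ \sum_{i\in A}p_i=0\Bigr\},\qquad\omega=\sum_{i\in A}\dd p_i\wedge\dd u_i,
\end{equation*}
be its phase space in the frame of its own centre of mass. We denote by $H_A$ the corresponding Hamiltonian \eqref{eq-H} and by $\Phi^t$ the flow. If $A$ is a single sheet, then $\mathcal P_A$ is a point and $H_A=0$.

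A solution is called \emph{regular} if its crossing times are locally finite, no three sheets are ever at the same place, and two sheets which meet have different velocities. Every invariant set that we construct consists of regular solutions. Our statements therefore do not depend on how the other solutions are continued.

Suppose that the solution with initial datum $x_0$ is regular on $[0,T]$ and has pairwise distinct positions at both endpoints. Then the nearby solutions are regular, and $\Phi^t(x)$ is real-analytic near $(T,x_0)$ and symplectic in $x$. Indeed, the motion is polynomial between crossings, and each crossing time is analytic by the implicit function theorem. Simultaneous crossings of disjoint pairs cause no difficulty, because a crossing changes only the accelerations of the two sheets involved. Finally, a crossing of $i$ and $j$ acts on the linearized flow as the symplectic shear generated by a multiple of $(\delta u_i-\delta u_j)^2$.

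The scaling $\Delta_\lambda(u,p)=(\lambda^2u,\lambda p)$, $\lambda>0$, satisfies
\begin{equation}\label{eq-scaling}
H_A\circ\Delta_\lambda=\lambda^2H_A,\qquad\Delta_\lambda^*\omega=\lambda^3\omega,\qquad\Phi^{\lambda t}\circ\Delta_\lambda=\Delta_\lambda\circ\Phi^t.
\end{equation}
It carries $\mathbb P_E$ to $\mathbb P_{\lambda^2E}$. The equations are also reversible under $\iota(u,p)=(u,-p)$.

\subsection{Preliminaries for a single cluster}\label{sec-3.1}

Let $A$ consist of $n\geq2$ sheets. A \emph{twist brake orbit of type $(\alpha,B)$} is a regular periodic solution $\gamma$ in $\mathcal P_A$ with the following properties:
\begin{itemize}
\item at $x_0=\gamma(0)$ all the momenta vanish and the positions are pairwise distinct;
\item $x_0$ is a fixed point of type $(\alpha,B)$ for the Poincar\'e map of $\gamma$ in its energy surface, and $\det B\neq0$.
\end{itemize}
Here $d=n-2$. In particular, for $n=2$ every solution of positive energy is a twist brake orbit, up to a time shift. The scaling leaves $\alpha$ unchanged and multiplies $B$ by a positive number, so we may assume that the minimal period is $1$.

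The next lemma uses the homogeneity to separate the phase along $\gamma$ from the transverse oscillations, over times of order $k$.

\begin{lemma}\label{lem-chart}
Let $\gamma$ be a twist brake orbit of type $(\alpha,B)$, period $1$ and energy $E$. There are real-analytic coordinates $(s,\rho,\zeta)\in\R\times\R\times\R^{2d}$ centred at $x_0$ with the following properties.
\begin{itemize}
\item[$(i)$] We have $\omega=\dd\rho\wedge\dd s+\Omega$, $H_A=E\,(1+3\rho/(2E))^{2/3}$ and $\gamma(s)=(s,0,0)$.
\item[$(ii)$] The map $\iota$ has the form $(s,\rho,\zeta)\mapsto(-s+O(|\zeta|),\rho,O(|\zeta|))$.
\item[$(iii)$] For a large integer $k$, set
\begin{equation}\label{eq-rescaled}
y=k\rho,\qquad w=\sqrt k\,\zeta.
\end{equation}
In the variables $(s,y,w)$, the map $\Phi^{k+r}$ is holomorphic for $(s,y,w,r)$ in a complex neighbourhood of the origin independent of $k$. There, uniformly,
\begin{equation*}
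\Phi^{k+r}(s,y,w)=\Bigl(s+r-\frac{y}{2E},\,y,\,\Lambda_{k\alpha,B}(w)\Bigr)+O(k^{-1/2}).
\end{equation*}
For real data, the corresponding solutions are regular on $[0,k+r]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y=\sum_i(2u_i\partial_{u_i}+p_i\partial_{p_i})$ be the generator of the scaling, let $X$ be the Hamiltonian vector field, and put
\begin{equation*}
\sigma=\tfrac13\,\omega(Y,\cdot)=\tfrac13\sum_i(p_i\,\dd u_i-2u_i\,\dd p_i).
\end{equation*}
Then $\dd\sigma=\omega$, $\sigma(Y)=0$ and $\Delta_\lambda^*\sigma=\lambda^3\sigma$. Since the potential is homogeneous of degree one, $\sigma(X)=\frac23H_A$. Differentiating the last relation in \eqref{eq-scaling} at $\lambda=1$ gives
\begin{equation*}
Y\circ\Phi^t=D\Phi^t\,Y+t\,X\circ\Phi^t.
\end{equation*}
As $\Phi^t$ is symplectic, it follows that $\Phi^t$ preserves the restriction of $\sigma$ to the energy surface.

Take a small section through $x_0$ in $\{H_A=E\}$, with symplectic coordinates $\hat\zeta$ in which the Poincar\'e map $R$ satisfies \eqref{eq-type}. Let $\sigma_0=\frac12\sum_j(\eta_j\dd\xi_j-\xi_j\dd\eta_j)$. On the section $\sigma-\sigma_0$ is closed, so it equals $\dd F$ with $F(0)=0$. To the point $\Phi^t(\hat\zeta)$, with $t$ small, we give the coordinates $\hat\zeta$ and $s=t+3F(\hat\zeta)/(2E)$. On the energy surface we then have
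\begin{equation*}
\sigma=\tfrac{2E}{3}\,\dd s+\sigma_0,\qquad X=\partial_s.
\end{equation*}
The time-one map commutes with the flow, so it has the form
\begin{equation}\label{eq-timeone}
\Phi^1(s,\hat\zeta)=\bigl(s+f(\hat\zeta),R(\hat\zeta)\bigr),\qquad f(0)=0.
\end{equation}
Invariance of $\sigma$ gives $\frac{2E}3\dd f=\sigma_0-R^*\sigma_0$. Now $R=\Lambda_{\alpha,0}+O(|\hat\zeta|^3)$, and $\Lambda_{\alpha,0}$ preserves $\sigma_0$. Hence
\begin{equation}\label{eq-f}
f(\hat\zeta)=O(|\hat\zeta|^4).
\end{equation}

To the point $\Delta_\lambda(s,\hat\zeta)$, with $\lambda$ close to $1$, we now give the coordinates
\begin{equation*}
s,\qquad\rho=\tfrac{2E}3(\lambda^3-1),\qquad\zeta=\lambda^{3/2}\hat\zeta.
\end{equation*}
In these coordinates $\sigma=(\rho+\frac{2E}3)\,\dd s+\sigma_0(\zeta)$ and $H_A=E\lambda^2$, which proves $(i)$. The map $\iota$ preserves $\lambda$, commutes with the scaling and sends $\gamma(s)$ to $\gamma(-s)$. This proves $(ii)$.

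Finally, in the variables \eqref{eq-rescaled} we have $\lambda=1+y/(2Ek)+O(k^{-2})$. Hence
\begin{equation*}
\frac{k+r}{\lambda}=k+r',\qquad r'=r-\frac y{2E}+O(k^{-1}).
\end{equation*}
By \eqref{eq-scaling} and \eqref{eq-timeone}, the map $\Phi^{k+r}$ preserves $\lambda$ and acts on $(s,\hat\zeta)$ as
\begin{equation*}
(s,\hat\zeta)\mapsto\Bigl(s+r'+\sum_{j=0}^{k-1}f(R^j\hat\zeta),\ R^k\hat\zeta\Bigr).
\end{equation*}
Since $\sqrt k\,\hat\zeta=w+O(k^{-1})$, Lemma~\ref{lem-iterates} and \eqref{eq-f} show that the sum is $O(k^{-1})$, and they give the formula in $(iii)$. They also show that each of the $k$ revolutions starts close to $x_0$, so the real solutions are regular.
\end{proof}

We shall also need the moment of inertia $I=\sum_im_iu_i^2$ along $\gamma$. For small $s$, the positions at $\gamma(s)$ are $u_i(0)+a_is^2/2$, with constant accelerations $a_i$. By homogeneity, $\sum_im_iu_i(0)a_i$ is minus the potential energy at $x_0$, which is $-E$. Therefore, exactly,
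\begin{equation}\label{eq-inertia}
\frac{\dd}{\dd s}I(\gamma(s))=-2Es+cs^3,\qquad c=\sum_im_ia_i^2>0.
\end{equation}

\subsection{The passage of one cluster through the other}\label{sec-3.2}

Let $A=A_1\cup A_2$ be a partition of $n\geq3$ sheets into non-empty sets, of masses $M_1$ and $M_2$. We write $M=M_1+M_2$, $\mu=M_1M_2/M$ and $H_\nu=H_{A_\nu}$. Let $z$ be the centre of mass of $A_1$ minus that of $A_2$, and let $P=\mu\dot z$. Then $\mathcal P_A$ is the symplectic product of $\mathcal P_{A_1}\times\mathcal P_{A_2}$ with the $(z,P)$-plane, and
\begin{equation*}
H_A=H_1+H_2+\frac{P^2}{2\mu}+\sum_{i\in A_1,\,j\in A_2}m_im_j\,|z+u_i-u_j|.
\end{equation*}
We call $x\in\mathcal P_{A_1}\times\mathcal P_{A_2}$ the \emph{internal state}. When one cluster lies entirely on one side of the other, the last sum equals $M_1M_2|z|$. The system obtained by making this replacement everywhere will be called \emph{uncoupled}. In it the two clusters evolve independently and $\ddot z=-M\operatorname{sgn}z$.

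We make the following assumption.
\begin{itemize}
\item[$(\star)$] Each $A_\nu$ with at least two sheets has a twist brake orbit $\gamma_\nu$ of period $1$, energy $E_\nu$ and type $(\alpha_\nu,B_\nu)$.
\end{itemize}
If $A_\nu$ is a single sheet, we put $E_\nu=0$ and omit all its internal variables and angles. Let $x_0=(\gamma_1(0),\gamma_2(0))$. Fix $L$ so large that $|u_i-u_j|\leq L-1$ for all $i\in A_1$ and $j\in A_2$ whenever $H_1\leq E_1+1$ and $H_2\leq E_2+1$. In this range of energies, the true and the uncoupled equations agree for $|z|>L-1$.

\begin{lemma}\label{lem-passage}
Let $x=(u,p)$ be close to $x_0$ and let $V$ be large. Consider the uncoupled solution with internal state $x$ and $(z,\dot z)=(0,\pm V)$ at time $0$, and the true solution which agrees with it at time $-L/V$.

The true solution is regular on $[-L/V,L/V]$, and its internal state is $x+O(V^{-1})$ there. At time $L/V$ it agrees with an uncoupled solution which has $z=0$ at a time $t_*=O(V^{-3})$. The internal state $S^\pm(x,1/V)=(u',p')$ of this uncoupled solution at time $t_*$ is a real-analytic function of $(x,1/V)$ near $(x_0,0)$, and
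\begin{equation}\label{eq-kick}
u_i'=u_i+O(V^{-2}),\qquad p_i'=p_i-\frac{2(M-M_\nu)}{V}\,m_iu_i+O(V^{-2}),\qquad i\in A_\nu.
\end{equation}
\end{lemma}

\begin{proof}
We treat the case $\dot z=-V$; the other follows by reflecting the line. Below, $i,i'\in A_1$ and $j,j'\in A_2$.

The accelerations are bounded and the positions within each cluster are distinct at $x_0$. So for $|t|\leq L/V$ no two sheets of the same cluster meet. Moreover $\dot q_i-\dot q_j=-V+O(1)$. Hence each pair $(i,j)$ crosses exactly once, with non-zero relative velocity, at a time $t_{ij}$, and the solution is regular.

At time $t_{ij}$ the acceleration of $i$ jumps by $2m_j$ and that of $j$ by $-2m_i$. Let $q_i^-$ and $q_j^-$ be the quadratic polynomials describing the motion before the first crossing. Then
\begin{equation}\label{eq-explicit}
q_i(t)=q_i^-(t)+\sum_jm_j(t-t_{ij})_+^2,\qquad q_j(t)=q_j^-(t)-\sum_im_i(t-t_{ij})_+^2.
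\end{equation}
Put $\varepsilon=1/V$ and $t_{ij}=\varepsilon\tau_{ij}$, so that $\tau_{ij}=u_i-u_j+O(\varepsilon)$. The signs of $\tau_{ij}-\tau_{ij'}$ and $\tau_{ij}-\tau_{i'j}$ are therefore fixed by the order of the sheets within each cluster. Consequently the equations $q_i(t_{ij})=q_j(t_{ij})$ take the form
\begin{equation*}
u_i-u_j-\tau_{ij}+\varepsilon\,Q_{ij}(x,\tau,\varepsilon)=0,
\end{equation*}
with polynomials $Q_{ij}$. By the implicit function theorem, $\tau_{ij}$ is analytic in $(x,\varepsilon)$ near $(x_0,0)$.

After the last crossing, the motion is given by \eqref{eq-explicit} with the positive parts removed. Continued backwards, these polynomials describe the outgoing uncoupled solution. For them
\begin{equation*}
z(\varepsilon\tau)=-\tau-\frac{M\varepsilon^2\tau^2}2+\frac{\varepsilon^2}{\mu}\sum_{i,j}m_im_j(\tau-\tau_{ij})^2.
\end{equation*}
This vanishes at a point $\tau_*=O(\varepsilon^2)$ which is analytic in $(x,\varepsilon)$, and we put $t_*=\varepsilon\tau_*$. The internal state at time $t_*$ is then analytic in $(x,\varepsilon)$, and the internal positions are $u+O(\varepsilon^2)$. At that time, the crossings have changed the velocity of $i$ relative to the centre of mass of $A_1$ by
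\begin{equation*}
-2\sum_jm_j\Bigl(t_{ij}-\sum_{i'}\frac{m_{i'}}{M_1}\,t_{i'j}\Bigr)=-2\varepsilon M_2u_i+O(\varepsilon^2).
\end{equation*}
In the same way, the change for $j$ is $-2\varepsilon M_1u_j+O(\varepsilon^2)$. This proves \eqref{eq-kick}.
\end{proof}

\subsection{Statement and proof}\label{sec-3.3}

For $\nu=1,2$ and a positive integer $k$, define
\begin{equation*}
\theta_\nu=\arccos\frac{M_\nu}{M}\in\Bigl(0,\frac\pi2\Bigr),\qquad\mathcal E_k=E_1+E_2+\frac12\mu M^2k^2.
\end{equation*}
The energy $\mathcal E_k$ is chosen so that, in the uncoupled motion along $\gamma_1$ and $\gamma_2$, the clusters take time $k$ to fall from their largest distance to $z=0$.

\begin{theorem}\label{thm-gluing}
Assume $(\star)$, and let $k\to\infty$ along a sequence of integers such that $k\alpha_\nu\to\beta_\nu$ modulo $2\pi$. There is a constant $C$ such that the following hold for all large $k$ in the sequence.
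\begin{itemize}
\item[$(i)$] The surface $\{H_A=\mathcal E_k\}$ contains a compact invariant set of positive measure, on which $H_1+H_2\leq C$. This set consists of regular quasi-periodic solutions with $n-1$ independent frequencies, along which the two clusters pass through each other infinitely often.
\item[$(ii)$] If the vector
\begin{equation*}
\alpha_\infty=(2\theta_1,4\beta_1,2\theta_2,4\beta_2)\in\R^{n-2}
\end{equation*}
is non-resonant, then this surface contains a twist brake orbit on which $H_1+H_2\leq C$. Its period is $4k+o(1)$, and its angle vector tends to $\alpha_\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We compute the limit of the return map, determine its type, and apply Theorem~\ref{thm-persistence}.

\smallskip
\emph{Step 1. The return map.} In $\{H_A=\mathcal E_k\}$ consider the section $\{P=0,\ z>0\}$. Near $x_0$ it is parametrized symplectically by the internal state $x$. For each cluster we use the variables $(s_\nu,y_\nu,w_\nu)$ of Lemma~\ref{lem-chart}, and we let them range in a small complex neighbourhood of the origin, independent of $k$. The symplectic form is $k^{-1}\sum_\nu(\dd y_\nu\wedge\dd s_\nu+\Omega(w_\nu))$, and $H_\nu-E_\nu=O(k^{-1})$.

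An uncoupled solution of energy $\mathcal E_k$ reaches $z=0$ with speed $V(x)$, where
\begin{equation*}
\tfrac12\mu V(x)^2=\mathcal E_k-H_1(x)-H_2(x).
\end{equation*}
The time it takes from a turning point to $z=0$, or from $z=0$ to a turning point, is
\begin{equation}\label{eq-timemap}
t(x)=\frac{V(x)}M=k+O(k^{-2}).
\end{equation}
Let $T_k(x)=\Phi^{t(x)}(x)$, where $\Phi$ is the product of the two internal flows, and let $S_k^\pm(x)=S^\pm(x,1/V(x))$. By Lemma~\ref{lem-passage} and conservation of energy, the first return map of the true system to the section is
\begin{equation}\label{eq-return}
R_k=(T_k\circ S_k^+\circ T_k)\circ(T_k\circ S_k^-\circ T_k).
\end{equation}

\smallskip
\emph{Step 2. Its limit.} By Lemma~\ref{lem-chart}$(iii)$ and \eqref{eq-timemap}, the maps $T_k$ converge to the product over $\nu$ of $D_\nu\times\Lambda_{\beta_\nu,B_\nu}$, where
\begin{equation*}
D_\nu(s,y)=\Bigl(s-\frac y{2E_\nu},\,y\Bigr).
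\end{equation*}
By \eqref{eq-kick}, up to an error $O(k^{-2})$, the displacement $S_k^\pm(x)-x$ is $(Mk)^{-1}$ times the Hamiltonian vector field of $\sum_\nu(M-M_\nu)I_\nu$, where $I_\nu$ is the moment of inertia of $A_\nu$. Put
\begin{equation*}
\kappa_\nu=1-M_\nu/M=1-\cos\theta_\nu.
\end{equation*}
In the symplectic coordinates of Lemma~\ref{lem-chart}, the increments of $s_\nu$ and $\zeta_\nu$ are $O(k^{-1})$, and the increment of $\rho_\nu$ is $-k^{-1}\kappa_\nu\,\partial_sI_\nu+O(k^{-2})$. We now pass to the variables \eqref{eq-rescaled} and use \eqref{eq-inertia}, writing $c_\nu$ for the constant $c$ of $\gamma_\nu$. We find that $S_k^\pm$ converges to the product over $\nu$ of $K_\nu\times\mathrm{id}$, where
\begin{equation*}
K_\nu(s,y)=\bigl(s,\ y+2\kappa_\nu E_\nu s-\kappa_\nu c_\nu s^3\bigr).
\end{equation*}
All these limits are uniform on complex neighbourhoods of the origin, and the limit maps fix the origin. So, after the neighbourhood is reduced once more, the composition \eqref{eq-return} is defined for large $k$, and the real solutions involved are regular and satisfy $H_1+H_2\leq C$. The maps $R_k$ are real-analytic and symplectic, and they converge uniformly to
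\begin{equation}\label{eq-limit}
R_\infty=\prod_\nu\bigl(G_\nu^2\times\Lambda_{4\beta_\nu,4B_\nu}\bigr),\qquad G_\nu=D_\nu\circ K_\nu\circ D_\nu.
\end{equation}

\smallskip
\emph{Step 3. The twist.} We drop the index $\nu$. The map $G$ is symplectically conjugate, through $D$, to $D^2\circ K$. Put $s_-=s+y/E$. In the variables $(s,s_-)$, the map $D^2\circ K$ is
\begin{equation*}
(s,s_-)\mapsto\bigl(2s\cos\theta-s_-+gs^3,\ s\bigr),\qquad g=\frac{\kappa c}E>0,
\end{equation*}
which is the recurrence \eqref{eq-recurrence}. In the variable $v=s-e^{-i\theta}s_-$ it becomes
\begin{equation*}
v\mapsto e^{i\theta}v+g\,\Bigl(\frac{\operatorname{Im}(e^{i\theta}v)}{\sin\theta}\Bigr)^{3}.
\end{equation*}
Since $\dd(\operatorname{Im}v)\wedge\dd(\operatorname{Re}v)=E^{-1}\sin\theta\,\dd y\wedge\dd s$, the coordinate $(E/\sin\theta)^{1/2}v$ is symplectic, with action $J=E|v|^2/(2\sin\theta)$.

There are no quadratic terms. Since $0<\theta<\pi/2$, we have $e^{2i\theta}\neq1$ and $e^{4i\theta}\neq1$. So the monomials $v^3$, $v\bar v^2$ and $\bar v^3$ can be removed by a symplectic change of variables $\mathrm{id}+O(|v|^3)$, which does not affect the coefficient of $v^2\bar v$. What remains is
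\begin{equation*}
v\mapsto e^{i\theta}v\Bigl(1-\frac{3ig}{8\sin^3\theta}|v|^2\Bigr)+O(|v|^4).
\end{equation*}
Hence the origin is a fixed point of $G$ of type $(\theta,b)$, with
\begin{equation}\label{eq-twist}
b=-\frac{3\kappa c}{4E^2\sin^2\theta}\neq0.
\end{equation}
By \eqref{eq-limit}, the origin is a fixed point of $R_\infty$ of type $(\alpha_\infty,B_\infty)$, where
\begin{equation*}
B_\infty=\operatorname{diag}(2b_1,4B_1,2b_2,4B_2)
\end{equation*}
is invertible.

\smallskip
\emph{Step 4. Conclusion.} Statement $(i)$ follows from Theorem~\ref{thm-persistence}$(i)$ and Remark~\ref{rem-suspension}.

Suppose now that $\alpha_\infty$ is non-resonant. Theorem~\ref{thm-persistence}$(ii)$ gives a locally unique fixed point $x_k$ of $R_k$, which tends to the origin in the variables $(s_\nu,y_\nu,w_\nu)$. Its angle vector tends to $\alpha_\infty$, and its twist matrix is invertible for large $k$. Returning to the original symplectic form only multiplies this matrix by a positive number. By \eqref{eq-timemap} and Lemma~\ref{lem-passage}, the corresponding solution has period $4k+o(1)$.

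The involution $\iota$ preserves the section, and by reversibility $\iota(x_k)$ also lies on a periodic solution which meets the section once per period. By Lemma~\ref{lem-chart}$(ii)$, $\iota(x_k)$ tends to the origin in the rescaled variables as well. So it is a fixed point of $R_k$, and uniqueness gives $\iota(x_k)=x_k$. Thus all the internal momenta vanish at $x_k$, and $P=0$ on the section. The positions are pairwise distinct, because $x_k\to x_0$ and the two clusters are at a distance of order $k^2$. The solution is therefore a twist brake orbit.
\end{proof}

\begin{remark}
Theorem~\ref{thm-persistence}$(i)$ allows a resonant limit, and this is needed. For two clusters of equal mass we have $\theta_1=\theta_2=\pi/3$, so $\alpha_\infty$ is resonant. The product structure of \eqref{eq-limit} still provides the normal form, and statement $(i)$ applies.
\hfill$\lhd$
\end{remark}

\section{Elliptic orbits and non-ergodicity for arbitrary masses}\label{sec-4}

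We now apply Theorem~\ref{thm-gluing} repeatedly. In Section~\ref{sec-4.1} we verify the non-resonance condition along a suitable ordering of the sheets. In Section~\ref{sec-4.2} we draw the conclusions for the flow of \eqref{eq-H}.

\subsection{The induction: the non-resonance condition}\label{sec-4.1}

When a sheet of mass $m$ is added to a cluster, giving total mass $M$, the new angle is $\arccos(1-m/M)$. We cannot change this angle, but we can choose which sheet is added last. The next lemma rests on the classical lower bound for the trace of a totally positive algebraic integer, cf.~\cite{Si}.

\begin{lemma}\label{lem-arithmetic}
Let $m_1,\dots,m_n$ be positive real numbers with sum $M$, and let $n\geq3$. Then $\arccos(1-m_i/M)\notin\pi\Q$ for at least one index $i$.
\end{lemma}

\begin{proof}
Suppose that all the angles $\vartheta_i=\arccos(1-m_i/M)$ belong to $\pi\Q$. Then the numbers
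\begin{equation*}
a_i=\frac{2m_i}M=2-2\cos\vartheta_i
\end{equation*}
are non-zero algebraic integers in a common cyclotomic field, say of degree $N_0$. Every conjugate of $a_i$ is non-zero and has the form $2-2\cos\vartheta$ with $\vartheta$ real, so it is positive. The product of the $N_0$ conjugates is thus a positive integer. By the inequality of arithmetic and geometric means, $\operatorname{Tr}a_i\geq N_0$. Taking traces in $\sum_ia_i=2$ gives $2N_0\geq nN_0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-induction}
For every set $A$ of $n\geq2$ sheets there is a strongly non-resonant vector $\alpha^A\in\R^{n-2}$ with the following property. For every $\eta>0$, the set $A$ has a twist brake orbit whose angle vector is within $\eta$ of $\alpha^A$ modulo $2\pi$.
\end{proposition}

\begin{proof}
The case $n=2$ is clear. Let $n\geq3$ and assume the statement for $n-1$ sheets. By Lemma~\ref{lem-arithmetic}, we can write $A=A_1\cup A_2$, where $A_2$ is a single sheet and $\theta_1\notin\pi\Q$.

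We first choose a positive integer $j$ such that
\begin{equation*}
\alpha^A:=(2\theta_1,\,4j\alpha^{A_1})
\end{equation*}
is strongly non-resonant. Let $(l_0,l)$ be an integer vector with $0<|l_0|+|l|\leq4$, and consider the number $2l_0\theta_1+4j\,l\cdot\alpha^{A_1}$. If $l=0$, it does not belong to $2\pi\Q$. If $l\neq0$, it belongs to $2\pi\Q$ for at most one $j$, because $l\cdot\alpha^{A_1}\notin2\pi\Q$. So only finitely many values of $j$ have to be excluded.

Given $\eta$, choose a twist brake orbit of $A_1$ whose angle vector $\alpha_1$ is so close to $\alpha^{A_1}$ that $(2\theta_1,4j\alpha_1)$ is non-resonant and within $\eta/2$ of $\alpha^A$. Rescale it to period $1$. There are integers $k'\to\infty$ with $k'\alpha_1\to0$ modulo $2\pi$. Along $k=k'+j$ we then have $k\alpha_1\to j\alpha_1$, and Theorem~\ref{thm-gluing}$(ii)$ gives the required orbit for all large $k$ in this sequence.
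\end{proof}

\subsection{The ergodic problem: invariant sets of positive measure}\label{sec-4.2}

We can now state the main result.

\begin{theorem}\label{thm-main}
Let $N\geq3$, let $m_1,\dots,m_N$ be arbitrary positive masses, and let $E>0$.
\begin{itemize}
\item[$(i)$] The surface $\{H=E\}$ contains infinitely many elliptic periodic orbits with bounded periods, which have no resonances up to order four and have an invertible twist matrix. Every neighbourhood of each of them contains an invariant set of positive $\mathbb P_E$-measure made of quasi-periodic solutions.
\item[$(ii)$] For every partition of the sheets into two non-empty groups $A_1$, $A_2$ and every $\delta>0$, there is a compact invariant set $\mathcal K\subset\{H=E\}$ with $\mathbb P_E(\mathcal K)>0$ on which
\begin{equation}\label{eq-tight}
H_{A_1}+H_{A_2}\leq\delta E.
\end{equation}
It consists of regular quasi-periodic solutions with $N-1$ independent frequencies, along which the two groups pass through each other infinitely often.
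\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ The last step of the proof of Proposition~\ref{prop-induction}, applied to the set of all the sheets, gives non-resonant twist brake orbits of energy $\mathcal E_k$ for infinitely many $k$. Rescale them to energy $E$. By \eqref{eq-scaling}, their periods become $(4k+o(1))(E/\mathcal E_k)^{1/2}$, which is bounded. The maximum of $H_1+H_2$ along the rescaled orbit is positive and at most $CE/\mathcal E_k\to0$. Hence infinitely many of these orbits are distinct. The last assertion follows from Theorem~\ref{thm-persistence}$(i)$, applied to the constant sequence given by the Poincar\'e map, and from Remark~\ref{rem-suspension}.

$(ii)$ By Proposition~\ref{prop-induction}, assumption $(\star)$ holds for the given partition. By compactness, the vectors $k\alpha_\nu$ converge modulo $2\pi$ along some sequence $k\to\infty$. Take the set given by Theorem~\ref{thm-gluing}$(i)$, with $k$ so large that $C\leq\delta\mathcal E_k$, and rescale it to energy $E$.
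\end{proof}

\begin{corollary}\label{cor-main}
For every $N\geq3$, all positive masses and every $E>0$, the flow of \eqref{eq-H} is not ergodic with respect to $\mathbb P_E$. It remains non-ergodic if states which differ by a permutation of sheets of equal mass are identified.
\end{corollary}

\begin{proof}
Let $Z_\delta$ be the set of points of $\{H=E\}$ at which \eqref{eq-tight} holds for at least one partition. As $\delta\to0$, these sets decrease to a set on which two sheets have the same position and velocity. This is a null set, so $\mathbb P_E(Z_\delta)<1$ for small $\delta$. Take the union of the images of $\mathcal K$ under all permutations of equal masses. It is invariant under the flow and under these permutations, it has positive measure, and it is contained in $Z_\delta$.
\end{proof}

\begin{remark}
For equal masses, a crossing is an elastic collision followed by an exchange of labels. So Corollary~\ref{cor-main} also shows that the billiard in the wedge $\{q_1\leq\dots\leq q_N,\ \sum_iq_i=0\}$, under the constant force given by \eqref{eq-motion}, is non-ergodic in every dimension. In particular, neither $N=11$ nor any other number is a threshold for ergodicity, or for the disappearance of stable periodic orbits.
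\hfill$\lhd$
\end{remark}

\begin{remark}
The discrepancy between time averages and microcanonical averages does not vanish as $N$ grows. Under $\mathbb P_E$ the kinetic energy has mean $E/3$, shared equally among $N-1$ degrees of freedom, and $N-2$ of these are internal to the two groups. The microcanonical mean of $H_{A_1}+H_{A_2}$ is therefore at least
\begin{equation*}
\frac{N-2}{3(N-1)}\,E\geq\frac E6,
\end{equation*}
whereas on $\mathcal K$ this function never exceeds $\delta E$. On the other hand, we give no lower bound for $\mathbb P_E(\mathcal K)$, and we expect it to be very small for large $N$. Our results are thus compatible with the relaxation of typical data observed in \cite{JoWo,SoRo}. Whether a single ergodic component carries most of the measure as $N\to\infty$ remains open.
\hfill$\lhd$
\end{remark}

\end{document}
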